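# Exact state-to-state hyperfine-changing dynamics and contact in a Bose-Fermi mixture of ⁶Li and ⁴¹K atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperfine-changing collisions give access to the contact of a heteronuclear mixture. Their analysis has relied on two-body rate equations and on the assumption that the loss leaves the gas in equilibrium. Here, we remove both assumptions for a localized ⁴¹K atom in a ⁶Li Fermi gas, by solving the zero-range spin-changing dynamics exactly at any temperature and complex scattering length $a$. Fermi statistics allows the long-time spin-changing rate to exceed the two-body unitarity limit $E_F/h$, and its sharp upper bound is $4.80\,E_F/h$. We further prove that the extracted contact lies between $1/(1+\eta)$ and $\mathrm{artanh}(\eta)/\eta$ times the equilibrium one, where $\eta=|\mathrm{Im}\,a|/|a|$. For mobile atoms of any mass ratio and density ratio, the rate and the contact are obtained one order beyond the first-order theory. The correction is below 0.5% for the existing ⁶Li-⁴¹K measurement.

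---

Mixtures of light fermions and heavy bosons are a natural setting for quantum impurity physics, including the Kondo effect [1]. Their short-range correlations are described by the contact [2,3], which also sets the rate of inelastic two-body collisions [3–5]. Counting the collision products therefore measures the contact. However, the collisions remove precisely those pairs that are being counted. A quantitative measurement requires knowing how much the loss changes the quantity it probes.

To date, the state-to-state study of hyperfine-changing collisions (HCC) in ⁶Li-⁴¹K is that of Wang *et al.* [6]. They followed the process $|1\rangle_{Li}+|8\rangle_K\to|6\rangle_{Li}+|1\rangle_K$ and fitted a rate coefficient $L_2=1.9(2)\times10^{-12}\ \mathrm{cm^3\,s^{-1}}$. They identified the extracted contact with the equilibrium one because $|\mathrm{Im}\,a|\ll|a|$, and checked it in first-order perturbation theory. Beyond that order, two-body loss has been treated by Bogoliubov theory for condensates [7], kinetic theory for nondegenerate gases [8] and approximate ladder resummations [9]. Lossy impurities have been studied with $T$-matrix and renormalization-group methods [10,11]. Exact determinant solutions are well known for heavy impurities with elastic interactions [12] and for electron counting and waiting times [13–15]. To our knowledge, the HCC dynamics in a three-dimensional Fermi gas has not been solved, and the error of the extracted contact has not been bounded.

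In this Letter, we solve this dynamics for a localized $|8\rangle_K$ atom by adapting the determinant method. We prove that its spin-changing rate tends to

$$
\Gamma_\infty=-\frac1h\int_0^\infty dE\,\ln\big[1-f(E)A(E)\big],\tag{1}
$$

where $f$ is the Fermi distribution and $A$ is the two-body spin-changing probability. The logarithm has the Levitov-Lesovik form [13], and the two-body collision model keeps only its first term. From Eq. (1) we derive a sharp limit on the rate and two-sided bounds on the contact. We then treat mobile atoms at finite density to second order in $a$ and compare with Ref. [6]. All results are analytical, and no new measurement is reported.

The HCC releases 1.58 mK [6], far more than the kinetic energies in the cloud. We therefore use the zero-range Lindblad description [5,16], in which the products do not react back. It has one parameter,

$$
\frac1a=\alpha+i\kappa,\qquad \kappa=\frac{\beta}{|a|^2},\qquad \beta=-\mathrm{Im}\,a>0 .
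$$

The rate $\Gamma$ and the contact $C$, both per surviving $|8\rangle_K$ atom, obey [3,5,6]

$$
\Gamma(t)=\frac{\hbar\kappa}{4\pi\mu}\,C(t),\tag{2}
$$

with $\mu$ the reduced mass. We first consider one K atom held at the origin, so that $\mu$ is the Li mass $m_f$, and set $\hbar=2m_f=1$ and $E=k^2$. The $|1\rangle_{Li}$ atoms form an ideal gas of density $n_f=k_F^3/6\pi^2$ at temperature $T>0$, so that $f\le f_0\equiv f(0)<1$. The interaction is switched on at $t=0$.

To find the probability $P(t)$ that the K atom is still in $|8\rangle_K$, we note that every quantum jump takes it out of this state for good. The surviving part of the density matrix thus evolves with the non-Hermitian Hamiltonian alone, as in Ref. [11]. This Hamiltonian is quadratic in the fermions and affects only their $s$ waves. Each radial wave function evolves as $u(t)=U_tu(0)$, with

$$
i\partial_tu=-\partial_r^2u,\qquad \partial_ru|_{r=0}=-u|_{r=0}/a .
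$$

Integration by parts gives $d\|u\|^2/dt=-|y(t)|^2$, where $y=\sqrt{2\kappa}\,u|_{r=0}$. Hence $Q_t=1-U_t^\dagger U_t$ satisfies $0\le Q_t\le1$. The many-body survival operator is the normal-ordered exponential of $-\psi^\dagger Q_t\psi$, and Wick's theorem gives [14]

$$
P(t)=\det(1-M_t),\qquad M_t=f^{1/2}Q_tf^{1/2},\qquad \|M_t\|\le f_0 .\tag{3}
$$

Next, we calculate $y(t)$. Let $u_0$ be the free evolution of the same initial function, and let a hat denote the transform $\int_0^\infty dt\,e^{iEt}$ with $\mathrm{Im}\,E>0$. The difference $\hat u-\hat u_0$ solves the homogeneous equation and is proportional to $e^{ikr}$. The boundary condition then yields

$$
\hat y=G(E)\,\partial_r\hat u_0|_{r=0},\qquad G(E)=-\frac{\sqrt{2\kappa}}{1/a+ik}.
$$

Thus $y$ is the causal convolution of $\partial_ru_0|_{r=0}$ with the inverse transform of $G$,

$$
R(s)=\sqrt{2\kappa}\,e^{i\pi/4}\Big[\frac1{\sqrt{\pi s}}-c\,e^{c^2s}\,\mathrm{erfc}(c\sqrt s)\Big],\qquad c=\frac{e^{-3i\pi/4}}{a}.
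$$

Since $\kappa>0$, we have $|\arg c|<3\pi/4$, which is the sector where the large-argument expansion of erfc holds. It gives $R=O(s^{-3/2})$ at large $s$, so $R$ is integrable. Consequently $G_t(E)=\int_0^tR(s)e^{iEs}ds$ converges to $G(E)$ uniformly for real $E$.

The energy-normalized free states are $\sin(kr)/\sqrt{\pi k}$, with slope $\sqrt{k/\pi}$ at the origin. Integrating $|y|^2$ over time, we obtain

$$
M_t=\int_0^t ds\,|w_s^*\rangle\langle w_s^*|,\qquad w_s(E)=\sqrt{kf/\pi}\;e^{-iEs}\,G_s(E).
$$

This operator has finite trace. Using $\det(1-B^\dagger B)=\det(1-BB^\dagger)$, we arrive at the exact decay law

$$
P(t)=\det(1-\mathcal K_t),\qquad \mathcal K(s,s')=\int_0^\infty dE\;w_s(E)\,w_{s'}^*(E),\tag{4}
$$

where $\mathcal K_t$ is the integral operator with this kernel on $0<s,s'<t$.

The rate $\Gamma=-d\ln P/dt$ follows by differentiating Eq. (3):

$$
\Gamma(t)=\langle w_t^*|(1-M_t)^{-1}|w_t^*\rangle=\mathcal K(t,t)+\langle v_t|(1-\mathcal K_t)^{-1}|v_t\rangle,\tag{5}
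$$

with $v_t(s)=\mathcal K(s,t)$. The second form uses $(1-B^\dagger B)^{-1}=1+B^\dagger(1-BB^\dagger)^{-1}B$. Equations (2) and (5) give the contact at all times. Because $1-\|M_t\|\ge P(t)$, they also imply $\mathcal K(t,t)\le\Gamma(t)\le\mathcal K(t,t)/P(t)$.

The first term of Eq. (5) is the two-body rate. Indeed, $2k|G|^2$ equals the spin-changing probability

$$
A=1-|S|^2=\frac{4\kappa k}{\alpha^2+(\kappa+k)^2},\qquad S=\frac{1/a-ik}{1/a+ik},\tag{6}
$$

so $\mathcal K(t,t)$ tends to $\Gamma_2=h^{-1}\int fA\,dE$, the usual thermal average of the inelastic cross section times the flux. The second term is nonnegative and comes from fermion exchange.

To prove Eq. (1), we first show that $\Gamma(t)$ has a limit. Use the backward time $\tau=t-s$, and let $\Pi_t$ project $L^2(0,\infty)$ onto $0<\tau<t$. Define

$$
(\mathcal Rx)(\tau)=\int_0^\infty R(s)\,x(\tau+s)\,ds,\qquad W(\tau,\tau')=\int_0^\infty dE\,\frac{kf}{\pi}\,e^{iE(\tau-\tau')}.
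$$

Both operators are bounded, with $\|\mathcal R\|\le\int|R|\,ds$ and $\|W\|\le\max(2kf)$. Substituting $w_s$ into Eq. (4) gives

$$
\mathcal K_t=\mathcal R\,\Pi_tW\Pi_t\,\mathcal R^\dagger,\qquad v_t=\mathcal R\,\Pi_td_t,\qquad d_t(\tau)=\int_0^\infty dE\,\frac{kf}{\pi}\,G_t^*(E)\,e^{iE\tau}.
$$

As $t\to\infty$, $\Pi_t\to1$ strongly. The function $d_t$ converges in norm by Plancherel's theorem, since $G_t\to G$ uniformly and $kf$ is square integrable. Hence $v_t\to D$ in norm, and $\mathcal K_t$ converges strongly to the operator $\mathcal K_\infty$ with kernel $D(\tau-\tau')$, where

$$
D(\tau)=\int_0^\infty\frac{dE}{2\pi}\,fA\,e^{iE\tau}.
$$

The uniform bound $\|\mathcal K_t\|\le f_0<1$ lets us pass to the limit in the Neumann series of Eq. (5). Therefore

$$
\Gamma(t)\to\Gamma_\infty=D(0)+\langle D|(1-\mathcal K_\infty)^{-1}|D\rangle .
$$

To evaluate this limit, replace $G_s$ by $G$ in $w_s$. The operator $\mathcal K_t$ becomes $\Pi_t\mathcal K_\infty\Pi_t$, whose norm is at most $\max(fA)\le f_0$. Equation (5) still holds and has the same limit. Averaging it over time gives

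$$
\Gamma_\infty=\lim_{t\to\infty}\frac1t\sum_{n\ge1}\frac1n\,\mathrm{Tr}\,(\Pi_t\mathcal D\,\Pi_t)^n,
$$

where $\mathcal D$ is convolution with $D$ on the whole line.

The remaining step is the Kac-Szegő argument [17]. We have $\mathrm{Tr}\,\Pi_t\mathcal D^n\Pi_t=t\int(fA)^ndE/2\pi$. Insert $\Pi_t+(1-\Pi_t)$ between the factors of $\mathcal D^n$. Every term other than $(\Pi_t\mathcal D\Pi_t)^n$ contains both $\Pi_t\mathcal D(1-\Pi_t)$ and its adjoint. Its trace is therefore bounded by the squared Hilbert-Schmidt norm of that operator,

$$
\int_{-\infty}^\infty\min(|\tau|,t)\,|D(\tau)|^2d\tau=o(t).
$$

Finally, $\mathrm{Tr}(\Pi_t\mathcal D\Pi_t)^n\le f_0^{\,n-1}tD(0)$ allows the limit to be taken term by term. The resulting series is Eq. (1).

For $T\to0$, taken after $t\to\infty$, the integrand of Eq. (1) becomes $-\ln|S|^2=-4\,\mathrm{Im}\arctan(ka)$ below $E_F$. Integration gives

$$
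\Gamma_\infty=-\frac{2E_F}{\pi\hbar}\,\mathrm{Im}\Big[\Big(1+\frac1{z^2}\Big)\arctan z-\frac1z\Big],\qquad z=k_Fa .\tag{7}
$$

This is $-2/\hbar$ times the imaginary part of Fumi's impurity energy [18], continued to complex $a$. For small $z$ it reduces to $L_2^{(0)}n_f$, where $L_2^{(0)}=4\pi\hbar\beta/\mu$ is the coefficient used in Ref. [6].

We now ask how fast the HCC can proceed at a given density. For all $a$ and $T$, the answer is

$$
\Gamma_2\le\frac{E_F}{h},\qquad \Gamma_\infty\le4\xi\,\frac{E_F}{h}\simeq4.80\,\frac{E_F}{h},\tag{8}
$$

where $\xi\simeq1.1997$ solves $\xi\tanh\xi=1$. The first inequality is the two-body unitarity limit.

To prove Eq. (8), write $f=\int d\nu(p)\,\theta(p-k)$ as a superposition of sharp Fermi seas. Here $d\nu\ge0$, $\int d\nu\le1$ and $\int p^3d\nu=k_F^3$. Hölder's inequality gives $\int f\,dE=\int p^2d\nu\le k_F^2$, which proves the first bound because $A\le1$. For the second, convexity and Eq. (6) give

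$$
-\ln(1-fA)\le-f\ln(1-A)\le2f\ln\Big|\frac{\kappa+k}{\kappa-k}\Big| .
$$

Integrating over energy, we find

$$
\Gamma_\infty\le\frac2\pi\int d\nu(p)\,p^2F(\kappa/p),\qquad F(y)=y+\frac{1-y^2}{2}\ln\Big|\frac{1+y}{1-y}\Big| .
$$

The derivative is $F'=2-y\ln|(1+y)/(1-y)|$. It is negative for $y>1$ and changes sign once in $0<y<1$, at $y\,\mathrm{artanh}\,y=1$. The maximum is thus $F(1/\xi)=\xi$, and Hölder's inequality completes the proof.

Every step becomes an equality as $T\to0$ at $k_Fa=-i\xi$, so the constant $4\xi$ is optimal. At this point the two-body model predicts only $0.94\,E_F/h$. The excess does not violate conservation of flux. Identical fermions arrive more regularly than a Poisson stream [15], so an atom that has survived for some time is more likely to be hit next. When $\Gamma_\infty$ is this large, many atoms may flip before the limit is reached, and data should be compared with the full Eq. (4).

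Equations (1), (4) and (8) also hold near a narrow resonance with a decaying, initially empty closed channel. There $1/a$ is replaced by $1/a+r_*k^2$ with $r_*>0$ [19], and the conserved norm in the absence of loss is $\|u\|^2+r_*|u|^2_{r=0}$. The denominator of $G$ still has a positive imaginary part for $k$ in the closed first quadrant. It therefore factors into two terms of the type already inverted, and $R$ is a convolution of two integrable functions. The proofs go through with $\alpha\to\alpha+r_*k^2$ in Eq. (6).

Returning to $r_*=0$, we can now test whether the extracted contact is the equilibrium one. For a real scattering length $a_r$, the phase shift is $\delta=-\arctan(ka_r)$, and the scattering states shift the grand potential by $-\pi^{-1}\int f\delta\,dE$ [18]. Tan's adiabatic relation, $\partial\Omega/\partial a_r^{-1}=-\hbar^2C/8\pi\mu$, then gives for $a_r=\pm|a|$

$$
C_{\rm eq}=8\int_0^\infty\frac{k^2f\,dk}{|a|^{-2}+k^2}.\tag{9}
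$$

For $a_r<0$ this is the full equilibrium contact, and for $a_r>0$ it is that of the dimer-free branch.

Define $x=2\kappa k/(|a|^{-2}+k^2)$. Its maximum over $k$ is $\eta=|\mathrm{Im}\,a|/|a|$, and $A=2x/(1+x)$. It follows that

$$
-\ln(1-fA)=2fx\,Y,\qquad Y=\frac1{2f}\int_{1-2f}^1\frac{dy}{1+xy}.
$$

By Eqs. (1) and (2), the long-time contact is exactly

$$
C_\infty=8\int_0^\infty\frac{k^2f\,Y\,dk}{|a|^{-2}+k^2}.\tag{10}
$$

Here $Y$ is the mean of a convex, decreasing function over $[1-2f,1]$. Jensen's inequality gives $Y\ge1/[1+(1-f)x]$, and extending the interval to $[-1,1]$ gives $Y\le\mathrm{artanh}(x)/x$. Hence, at every temperature, density and interaction strength,

$$
\frac1{1+\eta}\le\frac{C_\infty}{C_{\rm eq}}\le\frac{\mathrm{artanh}\,\eta}{\eta}.\tag{11}
$$

No bound that uses only $\eta$ and holds for all occupations $f$ can be tighter. The two sides are approached by occupations concentrated at $k=1/|a|$, with $f\to0$ and $f\to1$, respectively.

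Equation (11) turns the criterion of Ref. [6] into an error bound, and it does so without any thermalizing collisions. For $\eta\le0.01$, the extracted contact is correct to 1%, even if $k_F|a|$ is large. At $T\to0$ the error is smaller still. There $Y=\mathrm{artanh}(x)/x$, so

$$
1\le C_\infty/C_{\rm eq}\le1+\eta^2/3+O(\eta^4).
$$

Fermi statistics thus cancels the first-order depletion of close pairs by the loss. In contrast, the identification fails when $\eta$ is of order one. At $k_Fa=-i\xi$ we have $C_\infty=4\xi^2k_F$ and $C_{\rm eq}=8k_F(1-\xi^{-1}\arctan\xi)$, and their ratio is 2.67.

The solution also removes the need for a calculated scattering length in Eq. (2). At $T\to0$, Eq. (1) gives $h\,d\Gamma_\infty/dE_F=2\,\mathrm{artanh}\,x(k_F)$, or

$$
2k_F\coth\Big(\frac h2\frac{d\Gamma_\infty}{dE_F}\Big)=\frac{k_F^2+|a|^{-2}}{\kappa}.\tag{12}
$$

The left side is measurable and is linear in $k_F^2$. Its slope and intercept determine $\kappa$ and $|a|$, provided $k_F|a|$ is large enough for the slope to be resolved.

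In the experiment of Ref. [6], the K atoms are mobile and as dense as the Li atoms. For this case we expand in $a$, keeping the masses $m_b,m_f$ and the densities $n_b,n_f$ arbitrary. The method is the lowest order of the ladder schemes of Refs. [8,9]. It gives the second-order term exactly, but we do not bound the remainder.

Set $\hbar=1$ and consider an uncondensed mixture in a volume $V$, with occupations $b_{\mathbf p}$ and $f_{\mathbf q}$. Let $X_j$ annihilate the boson-fermion pair $j=(\mathbf p,\mathbf q)$, which has energy $E_j$ and relative momentum $k$. Let $\Phi_{\mathbf P}$ be the sum of $X_j$ over pairs of total momentum $\mathbf P$, with $k<\Lambda$. The Lindblad equation [5,16] reads

$$
\frac{d\langle O\rangle}{dt}=i\langle[H_0,O]\rangle+\frac iV\sum_{\mathbf P}\big\langle g_0^*\,\Phi_{\mathbf P}^\dagger[\Phi_{\mathbf P},O]-g_0\,[O,\Phi_{\mathbf P}^\dagger]\Phi_{\mathbf P}\big\rangle .
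$$

Here $H_0$ is the kinetic energy, $g_0=g+g^2\mu\Lambda/\pi^2+O(g^3)$ and $g=2\pi a/\mu$. Taking $O=N_b$ gives the rate $(2|\mathrm{Im}\,g_0|/V)\sum_{\mathbf P}\langle\Phi_{\mathbf P}^\dagger\Phi_{\mathbf P}\rangle$.

The diagonal terms of this sum add up to $\langle N_bN_f\rangle$, which equals $V^2n_bn_f$ up to relative order $1/V$, with the instantaneous densities. For the off-diagonal terms, take $O=X_j^\dagger X_l$ with $j\ne l$ and equal total momentum. To first order, the interaction term can be evaluated in the uncorrelated state, where only products that restore every occupation number survive. Distinct pair operators anticommute, and

$$
\langle X_j^\dagger X_j\rangle=b_{\mathbf p}f_{\mathbf q}\equiv n_j,\qquad \langle\{X_j,X_j^\dagger\}\rangle=1+b_{\mathbf p}-f_{\mathbf q}\equiv B_j .
$$

We obtain

$$
\Big[\frac d{dt}-i(E_j-E_l)\Big]\langle X_j^\dagger X_l\rangle=\frac iV\big(g^*B_jn_l-g\,B_ln_j\big).
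$$

Interactions of either atom with other species, or among the bosons, cannot change both momenta at this order and do not contribute.

After the initial transient, the off-diagonal terms sum to

$$
\frac2V\,\mathrm{Re}\Big[g\sum_{j\ne l}\frac{n_jB_l}{E_j-E_l+i0}\Big].
$$

The constant part of $B_l$ gives $V^{-1}\sum_l(E_j-E_l+i0)^{-1}=-\mu\Lambda/\pi^2-i\mu k/2\pi$. Its cutoff dependence cancels that of $\mathrm{Im}\,g_0$. The result is

$$
-\frac{dn_b}{dt}=L_2^{(0)}\!\int\!\frac{d^3p\,d^3q}{(2\pi)^6}\,b_{\mathbf p}f_{\mathbf q}\Big[1-2\beta k+2\,\mathrm{Re}\Big(g\!\int\!\frac{d^3p'}{(2\pi)^3}\frac{b_{\mathbf p'}-f_{\mathbf q'}}{E_j-E_l+i0}\Big)\Big],\tag{13}
$$

where $l=(\mathbf p',\mathbf q')$ and $\mathbf q'=\mathbf p+\mathbf q-\mathbf p'$. For $m_b\to\infty$ and $n_b\to0$, the principal value cancels by antisymmetry in $\mathbf q\leftrightarrow\mathbf q'$, and the bracket becomes $1-2\beta k(1-f)$. This is the expansion of $Y$ in Eq. (10), so the two independent calculations agree.

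For thermal clouds, Eq. (13) can be evaluated in closed form. In the fermionic term, put $\mathbf Q=\mathbf q-\mathbf q'$ and $\lambda=m_f/m_b$. With Boltzmann weights, $E_j-E_l$ at fixed $\mathbf Q$ is Gaussian, with mean $-Q^2/2m_b$ and variance $Q^2k_BT(1/m_b+1/2m_f)$. Each component of $\mathbf Q$ has variance $2m_fk_BT$. Writing the energy denominator as a time integral gives

$$
\Big\langle\frac{k_BT}{E_j-E_l+i0}\Big\rangle=-i\int_0^\infty\frac{d\tau}{[1+2i\lambda\tau+(1+2\lambda)\tau^2]^{3/2}}=-\chi(\lambda),\qquad \chi(\lambda)=\frac{\lambda+i\sqrt{1+2\lambda}}{(1+\lambda)^2}.
$$

The bosonic term follows by exchanging the masses. Restoring $\hbar$, the local rate coefficient and the contact density $\mathcal C$ are

$$
\frac{L_2}{L_2^{(0)}}=\frac{\mathcal C}{16\pi^2|a|^2n_bn_f}=1-2\beta\bar k+\frac{4\pi\hbar^2}{\mu k_BT}\,\mathrm{Re}\Big\{a\Big[n_f\,\chi\Big(\frac{m_f}{m_b}\Big)-n_b\,\chi\Big(\frac{m_b}{m_f}\Big)\Big]\Big\},\tag{14}
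$$

where $\hbar\bar k=\sqrt{8\mu k_BT/\pi}$. The leading 1 is the first-order theory of Ref. [6].

To compare with that experiment, we take its initial atom numbers, its trap frequencies and $T=44\ \mu$K. The peak densities are then $n_f\simeq2.6\times10^{13}\ \mathrm{cm^{-3}}$ and $n_b\simeq4.2\times10^{13}\ \mathrm{cm^{-3}}$. The reported $\beta=0.181\,a_0$ gives $2\beta\bar k\simeq7\times10^{-4}$. Since $|\chi(\lambda)|=1/(1+\lambda)$, the last term of Eq. (14) is at most $4\times10^{-3}$ in magnitude for $|a|\le100\,a_0$. The second-order correction is therefore below 0.5%.

It cannot account for the ratio 1.31(14) between the measured $L_2$ and the calculated $1.45(1)\times10^{-12}\ \mathrm{cm^3\,s^{-1}}$ [6]. We note that the fit in Ref. [6] holds the temperature fixed while it rises from 44.0 to 53.4 μK. This changes the overlap volume by a factor $(53.4/44.0)^{3/2}=1.34$. Whether the heating explains the difference can only be decided by refitting the data. Corrections from the finite range and the finite released energy lie outside our model.

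In conclusion, we have solved the zero-range HCC dynamics of a localized ⁴¹K atom in a ⁶Li Fermi gas for every complex scattering length and temperature. The long-time rate can exceed the two-body unitarity limit, by a factor of up to 4.80. The extracted contact obeys the bounds of Eq. (11), and in a degenerate gas its error is only quadratic in $|\mathrm{Im}\,a|/|a|$. For mobile atoms, the first-order rate and contact have been extended to second order at any mass ratio. A nonperturbative solution at finite mass remains open. The predictions could be tested with K atoms held in species-selective traps near a decaying magnetic or optical Feshbach resonance.

---

[1] J. Bauer, C. Salomon, and E. Demler, Phys. Rev. Lett. **111**, 215304 (2013).

[2] S. Tan, Ann. Phys. **323**, 2952 (2008); **323**, 2971 (2008).

[3] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[4] F. Werner, L. Tarruell, and Y. Castin, Eur. Phys. J. B **68**, 401 (2009).

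[5] E. Braaten, H.-W. Hammer, and G. P. Lepage, Phys. Rev. A **95**, 012708 (2017), arXiv:1607.08084.

[6] X.-Q. Wang, Y.-X. Wang, X.-P. Liu, R. Qi, X.-C. Yao, Y.-A. Chen, and J.-W. Pan, arXiv:2001.11652.

[7] C. Liu, Z.-Y. Shi, and C. Wang, arXiv:2209.10427.

[8] A. N. Mikheev, O. Ameye, O. Zilberberg, and J. Maki, arXiv:2610.19083.

[9] T. Blommel and V. Vlcek, arXiv:2612.06643.

[10] T. Wasak, R. Schmidt, and F. Piazza, arXiv:1912.06618.

[11] H. Tajima, M. Nakagawa, H. Liang, and M. Ueda, arXiv:2602.08705.

[12] M. Knap *et al.*, Phys. Rev. X **2**, 041020 (2012); J.-S. You, R. Schmidt, D. A. Ivanov, M. Knap, and E. Demler, Phys. Rev. B **99**, 214505 (2019).

[13] L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).

[14] I. Klich, arXiv:cond-mat/0209642.

[15] M. Albert, G. Haack, C. Flindt, and M. Büttiker, Phys. Rev. Lett. **108**, 186806 (2012).

[16] C. Wang, C. Liu, and Z.-Y. Shi, arXiv:2109.11284.

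[17] M. Kac, Duke Math. J. **21**, 501 (1954).

[18] F. G. Fumi, Philos. Mag. **46**, 1007 (1955).

[19] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).
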